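\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\one}{\mathbf1}
\newcommand{\E}{\mathcal E}
\newcommand{\Eb}{\bar{\mathcal E}}
\newcommand{\T}{^{\mathsf T}}
\allowdisplaybreaks

\begin{document}

\title{\bfseries Nordhaus--Gaddum inequalities for the $k$th Laplacian eigenvalue: thin spiders and Hadamard designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_k(G)$ be the $k$th largest Laplacian eigenvalue of a graph $G$ of order $n$, and put $S_k(G)=\mu_k(G)+\mu_k(\bar G)$.
Chen, Guo and Wang found the minimum of $S_{n-1}(G)$ when $G$ and $\bar G$ are both connected, and posed a problem on the indices $5n/7\le k\le n-2$.
We solve this problem for all sufficiently large $n$, and treat every index $n/2<k\le n-2$.
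If $G$ and $\bar G$ are connected, then
\[
S_k(G)\ge n-\sqrt{\max\{k^2-4(n-k-1),\ (k-1)^2+n-k+2\}}.
\]
For $7k\ge5n-1$, the extremal graphs are exactly the thin spiders and their complements.
For $7k<5n-1$, they are exactly certain graphs built from Hadamard designs.
In this second range, with $k\ge n/2+1$, the bound is attained if and only if there is a Hadamard matrix of order $n-k+2$.

We then determine the minimum of $S_k$ up to an additive $o(1)$ for all $n/2+1\le k\le n-2$, without any assumption on Hadamard matrices.
We also obtain the sharp upper bound on $\mu_j(G)\mu_j(\bar G)$ for $2\le j\le c\sqrt n$.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple.
For a graph $G$ with vertex set $V$ and order $n$, we write $\bar G$ for the complement and $L(G)$ for the Laplacian matrix.
The eigenvalues of $L(G)$ are $\mu_1(G)\ge\dots\ge\mu_n(G)=0$, so $\mu_{n-1}(G)$ is the algebraic connectivity.
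The join of two graphs is denoted by $\vee$.
We study the Nordhaus--Gaddum sum
\[
S_k(G)=\mu_k(G)+\mu_k(\bar G)\qquad(1\le k\le n-1).
\]

The inequality $S_{n-1}(G)\ge1$, known as the Laplacian spread conjecture, was proved by Einollahzadeh and Karkhaneei~\cite{EK}.
Grij\'o et al.~\cite{Grijo} conjectured that $S_{n-2}(G)\ge2$.
Li and Guo~\cite{LG} conjectured that $S_k(G)\ge n-k$ for all $k$, and showed that $S_k(G)\ge n$ for $k\le n/2$.
The graphs known to attain $n-k$ are joins $K_{n-k}\vee H$ and their complements, so one of $G,\bar G$ is disconnected.
This leads to the question of how small $S_k(G)$ can be when both are connected.

Chen, Guo and Wang~\cite{CGW} answered this question for $k=n-1$, confirming a conjecture of Barrett et al.~\cite{BEHK}.
For smaller $k$ they compared two constructions, both of which lie in the following family.

For integers $1\le r<h\le n/2$, let $\mathcal S(n,h,r)$ consist of the graphs of order $n$ with a vertex partition $A\cup B\cup C$, $|A|=|B|=h$, such that
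\begin{itemize}
\item $A$ is a clique and $B$ is an independent set;
\item the bipartite graph $G[A,B]$ between $A$ and $B$ is $r$-regular;
\item every vertex of $C$ is adjacent to all of $A$ and to none of $B$.
\end{itemize}
The graph on $C$ is arbitrary, and $C$ may be empty.
These graphs are connected, and complementation maps $\mathcal S(n,h,r)$ onto $\mathcal S(n,h,h-r)$.

The members of $\mathcal A_{n,k}=\mathcal S(n,n-k,1)$ are \emph{thin spiders}.
For $h=n-k+1$, let $\mathcal B_{n,k}$ consist of the graphs in $\mathcal S(n,h,\frac{h\pm1}2)$ in which all pairs of vertices of $B$ have the same number of common neighbors.
Thus $G[A,B]$ is the incidence graph of a Hadamard design or of its complement.
For $k\le n-2$, the family $\mathcal B_{n,k}$ is nonempty precisely when $k\ge n/2+1$ and a Hadamard matrix of order $n-k+2$ exists.
Such graphs, for Sylvester designs, appear in~\cite{Anon}; see also~\cite{MTR}.
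In~\cite[Section~5]{CGW} they are shown to have smaller $S_k$ than thin spiders for some $k$ just below $5n/7$, and the following problem is posed.

\begin{problem}[\cite{CGW}]\label{prob}
Given $n\ge7$ and $5n/7\le k\le n-2$, find all graphs $G$ of order $n$ with $G$ and $\bar G$ connected for which $S_k(G)\le n-\sqrt{k^2-4(n-k-1)}$.
\end{problem}

The cases $n\le10$ were settled by computer in~\cite{CGW}.
Our main theorem solves Problem~\ref{prob} for all large $n$.
It also covers the remaining indices $k>n/2$, and needs less than connectivity.

\begin{theorem}\label{thm:main}
There is a constant $n_0$ with the following property.
Let $n\ge n_0$ and $n/2<k\le n-2$.
Let $G$ be a graph of order $n$ such that each of $G$ and $\bar G$ has fewer than $n-k$ isolated vertices.
\begin{enumerate}
\item[\textup{(i)}] If $7k\ge5n-1$, then
\[
S_k(G)\ge n-\sqrt{k^2-4(n-k-1)},
\]
with equality if and only if $G$ or $\bar G$ belongs to $\mathcal A_{n,k}$.
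\item[\textup{(ii)}] If $7k<5n-1$, then
\[
S_k(G)\ge n-\sqrt{(k-1)^2+n-k+2},
\]
with equality if and only if $G\in\mathcal B_{n,k}$.
\end{enumerate}
\end{theorem}

The constant $n_0$ does not depend on $k$.
We have not estimated it, and Problem~\ref{prob} remains open for $11\le n<n_0$.

Exact equality in (ii) is tied to the Hadamard conjecture.
Up to a vanishing error, however, the bound is sharp unconditionally.

\begin{theorem}\label{thm:profile}
As $n\to\infty$, uniformly for $n/2+1\le k\le n-2$, the minimum of $S_k(G)$ over graphs of order $n$ with $G$ and $\bar G$ connected is
\[
n-k+\min\left\{\frac{2(n-k)}k,\ \frac{3k-n}{2k}\right\}+o(1).
\]
\end{theorem}

The two terms in the minimum agree at $k=5n/7$, so this is the only transition.

Sharp upper bounds on $\mu_1(G)\mu_1(\bar G)$ were proved in~\cite{CGLW} for all graphs, and in~\cite{CGW} for connected graphs with connected complement.
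We obtain the counterpart of the latter bound for further eigenvalues.

\begin{theorem}\label{thm:product}
There is a constant $c>0$ such that the following holds whenever $2\le j\le c\sqrt n$ and $k=n-j$.
If $G$ has order $n$ and both $G$ and $\bar G$ are connected, then
\[
\mu_j(G)\mu_j(\bar G)\le\frac n2\left(k+\sqrt{k^2-4(j-1)}\right),
\]
with equality if and only if $G$ or $\bar G$ belongs to $\mathcal A_{n,k}$.
\end{theorem}

To prove Theorem~\ref{thm:main}, we locate a set $A$ of $n-k$ or $n-k+1$ vertices that carries the small eigenvalues of $\bar G$.
We then bound the degree of each vertex of $A$ with an error smaller than $1$, and integrality forces the exact structure of $G$.

\section{Preliminaries}

We write $I$, $J$, $\one$ and $e_u$ for the identity matrix, the all-ones matrix, the all-ones vector and the standard basis vectors.
The norm of a matrix is its operator norm, and $z_+=\max\{z,0\}$.
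Vectors indexed by a subset of $V$ are extended by zero.
Let $N(u)$ and $d_u$ be the neighborhood and degree of $u$ in $G$, and let $\bar N(u)$ and $\bar d_u$ be those in $\bar G$.
Put $\E_H(f)=\sum_{uv\in E(H)}(f_u-f_v)^2$, $\E=\E_G$ and $\Eb=\E_{\bar G}$.

Throughout, $n/2<k\le n-2$ and
\[
j=n-k,\qquad x=\mu_k(G),\qquad y=\mu_k(\bar G),\qquad\theta=x+y-j.
\]
Since $L(G)+L(\bar G)=nI-J$, we have $\mu_j(G)=n-y$ and $\mu_j(\bar G)=n-x$.

Fix an orthonormal basis of $\one^\perp$ consisting of eigenvectors of $L(G)$, ordered by eigenvalue.
Let $P$ and $Q$ be the orthogonal projections onto the spans of the $j$ lowest and the $j$ highest basis vectors, respectively.
Put $p_u=P_{uu}$ and $q_u=Q_{uu}$, so that $\sum p_u=\sum q_u=j$.
Let $\mathcal U$ and $\mathcal W$ be the spaces obtained by adjoining $\one$ to the ranges of $P$ and $Q$.
Both have dimension $j+1$, and
\begin{equation}\label{eq:UW}
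\E(f)\le x\Bigl(\|f\|^2-\tfrac{(\one\T f)^2}n\Bigr)\ \ (f\in\mathcal U),\qquad
\Eb(g)\le y\Bigl(\|g\|^2-\tfrac{(\one\T g)^2}n\Bigr)\ \ (g\in\mathcal W).
\end{equation}
Expanding $\|(L(G)-d_uI)e_u\|^2=d_u$ in eigenvectors gives
\begin{equation}\label{eq:point}
p_u\le\frac{d_u}{(d_u-x)^2}\ \ (d_u>x),\qquad
q_u\le\frac{d_u}{(n-y-d_u)^2}\ \ (d_u<n-y).
\end{equation}
The same bounds hold with $(d_u,x,p_u)$ and $(\bar d_u,y,q_u)$ interchanged.

The next identity follows by expanding the squares.
Identities of this type are used in~\cite{EK}, and for projections by Kothari and Tudose~\cite{KT}.
The latter paper also works with the quantities $\|P(e_u-e_v)\|^2$ that appear in Lemma~\ref{lem:small}.

\begin{lemma}\label{lem:quartic}
If $f,g\perp\one$, then
\[
\sum_{u<v}(f_u-f_v)^2(g_u-g_v)^2=n\sum_uf_u^2g_u^2+\|f\|^2\|g\|^2+2(f\T g)^2.
\]
\end{lemma}

For $G\in\mathcal S(n,h,r)$, let $F$ be the $A\times B$ matrix of $G[A,B]$, and put $\sigma(G)=\min\{\|Fz\|:z\perp\one,\ \|z\|=1\}$.
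Special cases of the following computation appear in~\cite{DJ,Anon,CGW}.

\begin{lemma}\label{lem:spec}
\textup{(i)} If $G\in\mathcal S(n,j,r)$, then $\mu_k(G)$ and $\mu_j(G)$ are the roots $\lambda_-<\lambda_+$ of $\lambda^2-(k+2r)\lambda+rn$.
They satisfy $r\le\lambda_-\le j$ and $k\le\lambda_+\le k+r$.
With $K=\lambda_+-\lambda_-=\sqrt{k^2-4r(j-r)}$, we have
\[
S_k(G)=n-K,\qquad\mu_j(G)\mu_j(\bar G)=\tfrac n2(k+K).
\]
\textup{(ii)} If $G\in\mathcal S(n,j+1,r)$, then $S_k(G)=n-\sqrt{(k-1)^2+4\sigma(G)^2}$.
Moreover, $4\sigma(G)^2\le j+2$, with equality if and only if $G\in\mathcal B_{n,k}$.
\end{lemma}

\begin{proof}
Let $G\in\mathcal S(n,h,r)$.
Each of the $h-1$ singular values $\sigma_i$ of $F$ on $\one^\perp$ gives an invariant plane of $L(G)$, with eigenvalues
\[
r+\tfrac12\Bigl(n-h\pm\sqrt{(n-h)^2+4\sigma_i^2}\Bigr).
\]
One is at most $r$ and the other is at least $n-h+r$.
Vectors on $C$ with sum zero give eigenvalues in $[h,n-h]$.

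If $C\ne\varnothing$, the vectors constant on $A$, $B$ and $C$ give $0$ and the roots of $\lambda^2-(n-h+2r)\lambda+rn$.
This polynomial is positive at $r$ and $n-h+r$, and negative at $h$ and $n-h$.
If $C=\varnothing$, these vectors give $0$ and $2r\in[r,n-h+r]$.
Ordering the eigenvalues and using $S_k(G)=n-\mu_j(G)+\mu_k(G)$ proves (i) and the formula in (ii).

Now let $h=j+1\ge3$.
If $b,b'\in B$ have $m_{bb'}$ common neighbors, then the vector $e_b-e_{b'}$ shows that $\sigma(G)^2\le r-m_{bb'}$.
The average of $m_{bb'}$ is $\frac{r(r-1)}{h-1}$.
Hence
\[
4\sigma(G)^2\le4\left\lfloor\frac{r(h-r)}{h-1}\right\rfloor\le h+1,
\]
because $\frac{h^2}{h-1}<h+2$.
Equality forces $h\equiv3\pmod4$ and $4r(h-r)\ge h^2-1$, so $r=\frac{h\pm1}2$.
Then no $m_{bb'}$ exceeds the average, so $G\in\mathcal B_{n,k}$.
Conversely, for $G\in\mathcal B_{n,k}$ the matrix $F\T F$ acts on $\one^\perp$ as $\frac{h+1}4I$.
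\end{proof}

The following result of Alexeev, Jasper and Mixon is needed only for Theorem~\ref{thm:profile}.

\begin{lemma}[{\cite[Theorem~1]{AJM}}]\label{lem:ajm}
There are $m\times m$ matrices with entries $\pm1$, one for each $m$, whose condition numbers tend to $1$ as $m\to\infty$.
\end{lemma}

\section{Auxiliary lemmas and proof of Theorem~\ref{thm:main}}

Call a sequence of pairs $(G,k)$ with $n\to\infty$ \emph{admissible} if each of $G,\bar G$ has fewer than $j$ isolated vertices and
\begin{equation}\label{eq:adm}
\theta\le\min\left\{\frac{2j}k,\ 1-\frac j{2k}\right\}+o(1).
\end{equation}
In particular, $\theta\le\frac45+o(1)$.

In this section we fix an admissible sequence.
Replacing $G$ by $\bar G$ where necessary, we assume that $y\le x$.
We pass to subsequences freely, and all assertions are for large $n$.
Asymptotic estimates are uniform over vertices and vectors, and $c$ denotes a positive constant that may change from line to line.

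For $A\subseteq V$, let $N_A$ be the $A\times(V\setminus A)$ submatrix of the adjacency matrix of $\bar G$.
Its column sums are $c_u=|\bar N(u)\cap A|$, and we list them as $c_1\ge c_2\ge\cdots$.

\subsection{From a degree bound to the exact structure}

\begin{lemma}\label{lem:elim}
Let $A\ne\varnothing$ satisfy $\bar d_a=o(n)$ for all $a\in A$, and put $t=|A|-x$.
There is a $j$-dimensional subspace of $\mathbb R^{V\setminus A}$ on which
\begin{equation}\label{eq:elim}
\E_{G-A}(f)+\sum_{u\notin A}(t-c_u)f_u^2\le\frac3n\|N_Af\|^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:trace}
\sum_{i\le j}\min\{c_i,t\}\ge jt-\frac3n\sum_uc_u.
\end{equation}
\end{lemma}

\begin{proof}
The vectors of $\mathcal U$ with sum zero on $A$ form a $j$-dimensional space.
Write such a vector as $f_A+f$, with $f_A$ supported on $A$ and $f$ on $V\setminus A$.
Then $\E(f_A)=n\|f_A\|^2-\Eb(f_A)\ge(n-o(n))\|f_A\|^2$.
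Since $x\le n/2+1$, Eq.~\eqref{eq:UW} gives
\[
0\ge\E_{G-A}(f)+\sum_{u\notin A}(t-c_u)f_u^2+\frac n3\|f_A\|^2+2f_A\T N_Af.
\]
Thus $f=0$ implies $f_A=0$, and completing the square gives Eq.~\eqref{eq:elim}.

Let $i_0$ be the number of indices with $c_i\ge t$.
If $i_0\ge j$, then Eq.~\eqref{eq:trace} is clear.
Otherwise, sum Eq.~\eqref{eq:elim} over $j-i_0$ orthonormal vectors of the subspace that vanish at these $i_0$ vertices.
The left side is at least $\sum_{i_0<i\le j}(t-c_i)$.
The right side is at most $\frac3n\operatorname{tr}(N_A\T N_A)=\frac3n\sum c_u$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Suppose that $y=o(n)$, $|A|=j$ and $r:=\max_{a\in A}\bar d_a\le y+o(1)$.
Put $t=j-x$.
\begin{enumerate}
\item[\textup{(i)}] We have $1\le r\le j-1$, $\ r-0.81\le t\le r+o(1)$, $\ \sum c_u\ge j(y-1)$ and $\sum(c_u-t)_+\le j$.
\item[\textup{(ii)}] Suppose that $\min\{j,r^2\}=o(n)$.
Then there is a set $B\subseteq V\setminus A$ of size $j$, independent in $G$, such that $\bar G[A,B]$ is $r$-regular and contains every edge of $\bar G$ meeting $A$.
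\item[\textup{(iii)}] If $j=o(n)$, then $\bar G\in\mathcal S(n,j,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $r\ge1$ because $\bar G$ has fewer than $j$ isolated vertices.
Also $r\le\frac{j+\theta}2+o(1)<j$ and $t=y-\theta\ge r-0.81$.
Since $\sum c_u\le jr$, Eq.~\eqref{eq:trace} gives
\[
jr\ge\sum c_u\ge\sum_{i\le j}\min\{c_i,t\}\ge jt-o(j)\ge j\max\{r-1,\,y-1\}.
\]
Hence $t\le r+o(1)$ and $\sum_{i\le j}(c_i-t)_++\sum_{i>j}c_i\le j$.
As $t>0$, this proves (i).

(ii) Let $N'$ consist of the columns $i\ge j$ of $N_A$.
Its row sums are at most $r$, and its column sums are at most $c_j\le r$, so $\|N'\|^2\le r^2$.
Also $\|N'\|^2\le\sum_{i\ge j}c_i\le2j$.
Thus $\|N'\|^2=o(n)$.

Apply Eq.~\eqref{eq:elim} to a nonzero $f$ vanishing at the first $j-1$ vertices.
This gives $c_j\ge t-o(1)>r-1$, so $c_j\ge r$.
Since $\sum c_u\le\sum_{a\in A}\bar d_a\le jr$, equality holds throughout.
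So $c_u=r$ on a set $B$ of size $j$, and $c_u=0$ on $C=V\setminus(A\cup B)$.
Moreover, every vertex of $A$ has exactly $r$ neighbors in $\bar G$, all in $B$.

Suppose that $b,b'\in B$ are adjacent in $G$.
Take a nonzero $f$ in Eq.~\eqref{eq:elim} that vanishes on $B\setminus\{b,b'\}$ and has $f_b=-f_{b'}$.
Then
\[
(t-r+2)(f_b^2+f_{b'}^2)+t\sum_{u\in C}f_u^2\le o(1)\|f\|^2.
\]
This contradicts $t\ge r-0.81\ge0.19$.

(iii) Here $\theta\le o(1)$ by Eq.~\eqref{eq:adm}, so $t\ge r-o(1)$.
Suppose that $b\in B$ and $w\in C$ are adjacent in $G$.
For a nonzero $f$ vanishing on $B\setminus\{b\}$, Eq.~\eqref{eq:elim} gives
\[
(f_b-f_w)^2+\sum_{u\in C}f_u^2\le o(1)\|f\|^2.
\]
The left side is at least $\frac13\|f\|^2$, a contradiction.
So $G$ has no edge between $B$ and $C$, and (iii) follows from (ii).
\end{proof}

\subsection{The case $j=o(n)$}

\begin{lemma}\label{lem:small}
If $j=o(n)$, then along a subsequence $\bar G\in\mathcal S(n,j,r)$ for some $r$.
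\end{lemma}

\begin{proof}
We have $\theta\le o(1)$ and $y\le j/2+o(1)$.
By Lemma~\ref{lem:rigid}(iii), it suffices to find $j$ vertices with $\bar d_a\le y+o(1)$.
Put $\varepsilon=\sum_up_uq_u$.

\emph{Step 1: $n\varepsilon=o(j)$.}
By Eq.~\eqref{eq:point}, $d_up_u\le2xp_u+4$ for all $u$, and $q_u\le5d_u/n^2$ if $d_u\le n/2$.
Using the corresponding bounds for $\bar G$ when $d_u>n/2$, we get
\[
p_uq_u\le5n^{-2}(2xp_u+2yq_u+4)\qquad(u\in V).
\]
Hence $n\varepsilon=O(j^2/n+1)$, which suffices if $j\to\infty$.

Now let $j$ be bounded, and suppose that $n\varepsilon\ge c$.
There are basis eigenvectors $f$ and $g$ in the ranges of $P$ and $Q$ with $n\sum f_u^2g_u^2\ge c$.
Since $f_u^2g_u^2=O(n^{-2})$, at least $cn$ vertices satisfy $|f_ug_u|\ge c/n$.
Since $\|f\|=\|g\|=1$, at least half of them have $|f_u|,|g_u|=O(n^{-1/2})$, and hence $|f_u|,|g_u|\ge cn^{-1/2}$.

After changing signs, each of $f,g$ is at least $cn^{-1/2}$ on $cn$ vertices.
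Each has sum zero and norm one, so by the Cauchy--Schwarz inequality each is also negative on at least $cn$ vertices.
Truncate $\sqrt nf/c$ and $\sqrt ng/c$ to the interval $[0,1]$, obtaining $\varphi$ and $\psi$.
Each of $\varphi,\psi$ takes each of the values $0,1$ at least $cn$ times.
Applying Lemma~\ref{lem:quartic} after subtracting their means gives
\[
cn^2\le\sum_{u<v}(\varphi_u-\varphi_v)^2(\psi_u-\psi_v)^2\le\E(\varphi)+\Eb(\psi)=O(n),
\]
a contradiction.

\emph{Step 2: the diagonal of $Q$ is close to the indicator of a $j$-set.}
Put
\[
w_u=2q_u-q_u^2\in[0,1],\qquad\zeta=\sum_uq_u(1-q_u),
\]
so that $\sum w_u=j+\zeta\le2j$.
Let $\pi_{uv}=\|P(e_u-e_v)\|^2$ and $\chi_{uv}=\|Q(e_u-e_v)\|^2$.
Both are at most $2$.
For weights $z_u\ge0$ we have
\begin{equation}\label{eq:var}
\sum_{u<v}z_uz_v\pi_{uv}=\Bigl(\sum z_u\Bigr)\Bigl(\sum z_up_u\Bigr)-\|Pz\|^2\le\Bigl(\sum z_u\Bigr)\Bigl(\sum z_up_u\Bigr),
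\end{equation}
and likewise for $\chi$ and $q$.

Since $(L(G)P)_{vv}\ge0$, we have $\sum_{u\in N(v)}P_{uv}\le d_vp_v$.
Therefore
\[
\sum_{u\in N(v)}\pi_{uv}\ge\sum_{u\in N(v)}p_u-np_v.
\]
Multiply by $w_v$ and sum over $v$.
Using $w_u+w_v=1+w_uw_v-(1-w_u)(1-w_v)$, Eq.~\eqref{eq:var} and $\sum_{uv\in E(G)}\pi_{uv}=\operatorname{tr}(L(G)P)\le jx$, we obtain
\begin{equation}\label{eq:side1}
\sum_vw_v\sum_{u\in N(v)}p_u+\Gamma_1\le jx+O(n\varepsilon),\qquad
\Gamma_1=\sum_{uv\in E(G)}(1-w_u)(1-w_v)\pi_{uv}.
\end{equation}

For the complement, put
\[
\beta_{uv}=w_u+w_v-(4-q_u-q_v)Q_{uv}=\tfrac12\bigl[(4-q_u-q_v)\chi_{uv}-(q_u-q_v)^2\bigr].
\]
Since $q_u-q_v=(e_u+e_v)\T Q(e_u-e_v)$, we have $(q_u-q_v)^2\le2\chi_{uv}$.
Thus $0\le\beta_{uv}\le2\chi_{uv}$.
Also $0\le(L(\bar G)Q)_{vv}\le yq_v$, so
\begin{equation}\label{eq:beta}
\sum_{uv\in E(\bar G)}\beta_{uv}=\sum_v(2-q_v)(L(\bar G)Q)_{vv}\le y(j+\zeta).
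\end{equation}
For each $u$ we have $\sum_{v\in\bar N(u)}Q_{uv}\le nq_u$.
By the Cauchy--Schwarz inequality, also $|\sum_{v\in\bar N(u)}q_vQ_{uv}|\le\sqrt{jq_u}$.
Hence
\[
\sum_{v\in\bar N(u)}\beta_{uv}\ge\sum_{v\in\bar N(u)}w_v-4nq_u-\sqrt{jq_u}.
\]
Multiply by $p_u$ and sum over $u$.
Using $p_u+p_v=1+p_up_v-(1-p_u)(1-p_v)$, Eqs.~\eqref{eq:var} and~\eqref{eq:beta}, and $\sum p_u\sqrt{q_u}\le\sqrt{j\varepsilon}$, we obtain
\begin{equation}\label{eq:side2}
\sum_vw_v\sum_{u\in\bar N(v)}p_u+\Gamma_2\le y(j+\zeta)+O(n\varepsilon+j\sqrt\varepsilon),\qquad
\Gamma_2=\sum_{uv\in E(\bar G)}(1-p_u)(1-p_v)\beta_{uv}.
\end{equation}

The double sums in Eqs.~\eqref{eq:side1} and~\eqref{eq:side2} add up to $\sum_vw_v(j-p_v)=j(j+\zeta)-O(\varepsilon)$.
By Step 1,
\[
(j-y)\zeta+\Gamma_1+\Gamma_2\le j\theta+o(j)\le o(j).
\]
Thus $\zeta=o(1)$ and $\Gamma_1,\Gamma_2=o(j)$.

Let $A=\{u:q_u>\frac12\}$.
Then $\sum_{a\in A}(1-q_a)+\sum_{u\notin A}q_u\le2\zeta=o(1)$, so $|A|=j$.
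Moreover, $\sum_{a\in A}p_a\le2\varepsilon=o(1)$.
For $a\in A$ and $u\notin A$ we have $w_u=o(1)$ and $\beta_{au}=1+o(1)$.
The bounds on $\Gamma_1$ and $\Gamma_2$ therefore give
\begin{equation}\label{eq:few}
\sum_{uv\in E(G-A)}\pi_{uv}=o(j),\qquad
\sum_{u\in\bar N(a)\setminus A}(1-p_u)=o(j)\quad(a\in A).
\end{equation}

\emph{Step 3: a spectral gap outside $A$.}
Let $g\perp\one$ be supported on $V\setminus A$, and put $\Pi=\sum p_ug_u^2$.
Summing Lemma~\ref{lem:quartic} over an orthonormal basis of the range of $P$ gives
\[
\sum_{u<v}\pi_{uv}(g_u-g_v)^2\ge j\|g\|^2+n\Pi.
\]
We bound the left side from above.
The edges of $G-A$ contribute $o(j)\|g\|^2$, by Eq.~\eqref{eq:few}.
The edges of $G$ meeting $A$ contribute at most $2j\Pi+o(1)\|g\|^2$, since $\pi_{au}\le2p_a+2p_u$.

Let $X=\{u:p_u\ge\frac1{25}\}$, so $|X|\le25j$.
The pairs inside $X$ contribute at most $2|X|\sum_{u\in X}g_u^2=O(j)\Pi$.
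Every other pair has $\pi_{uv}\le(\sqrt{p_u}+\sqrt{p_v})^2<\frac32$, so the remaining edges of $\bar G$ contribute at most $\frac32\Eb(g)$.

Thus $\frac32\Eb(g)\ge(1-o(1))(j\|g\|^2+n\Pi)$.
Since $y\le j/2+o(1)$, we conclude that
\begin{equation}\label{eq:gap1}
\Eb(g)-y\|g\|^2\ge\sum_{u\notin A}\omega_ug_u^2,\qquad\omega_u=\frac j7+\frac{np_u}2.
\end{equation}

\emph{Step 4: the degrees in $A$.}
Fix $a\in A$.
Since $\dim\mathcal W=j+1$, it contains a nonzero vector $\alpha e_a+g$ with $g$ as in Step 3.
By Eqs.~\eqref{eq:UW} and~\eqref{eq:gap1},
\[
0\ge(\bar d_a-y)\alpha^2-2\alpha\sum_{u\in\bar N(a)\setminus A}g_u+\sum_{u\notin A}\omega_ug_u^2.
\]
Hence $\alpha\ne0$ and $\bar d_a-y\le\sum_{u\in\bar N(a)\setminus A}\omega_u^{-1}$.
By Eq.~\eqref{eq:few}, only $o(j)$ terms of this sum have $p_u<\frac12$, and each is at most $7/j$.
At most $2j$ terms have $p_u\ge\frac12$, and each is at most $4/n$.
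So $\bar d_a\le y+o(1)$.
\end{proof}

\subsection{The case $j\ge cn$}

We may assume that $j/k\to\rho\in(0,1]$ and $y/j\to\kappa\in[0,\frac12]$.
Put $\Delta=n^{0.9}$ if $\kappa>0$, and $\Delta=\max\{n^{0.9},\sqrt{ny}\}$ if $\kappa=0$.
Then $\Delta=o(n)$, and $y=o(\Delta)$ when $\kappa=0$.

By Eq.~\eqref{eq:point}, the vertices with $d_u>x+n^{2/3}$ satisfy $\sum p_u\le n^{2/3}$.
Since $p_u\le1$, there is a set $B_0$ of $j_0=j-\lceil n^{2/3}\rceil$ vertices with $d_u\le x+n^{2/3}$.
Similarly, there is a set $A_0$ of $j_0$ vertices with $\bar d_u\le y+n^{2/3}$.
These sets are disjoint.
Each pair in $A_0\times B_0$ is an edge of $G$ or of $\bar G$, so
\[
j_0^2\le\sum_{a\in A_0}\bar d_a+\sum_{b\in B_0}d_b\le j_0(x+y+2n^{2/3})\le j_0^2+O(n^{5/3}).
\]
It follows that $x+y=j+O(n^{2/3})$, and that each of the following quantities is $O(n^{5/3})$:
\begin{equation}\label{eq:coarse}
\sum_{a\in A_0}|\bar N(a)\setminus B_0|,\qquad
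\sum_{b\in B_0}|N(b)\setminus A_0|,\qquad
\sum_{a\in A_0}|\bar d_a-y|,\qquad
\sum_{b\in B_0}|d_b-x|.
\end{equation}
For $X\subseteq V$, let $\bar L_X$ denote the principal submatrix of $L(\bar G)$ on $X$.

\begin{lemma}\label{lem:reduce}
Let $A=\{u:\bar d_u\le y+\Delta\}$ and $|A|=j+s$.
Then $0\le s=O(n^{2/3})$.
There are a positive semidefinite matrix $R$ indexed by $A$ and a number $\gamma\ge cy/n$ such that, with $M=\bar L_A-yI-R$, the following hold.
\begin{enumerate}
\item[\textup{(i)}] $M+\gamma J$ is negative semidefinite on a $j$-dimensional subspace of $\mathbb R^A$.
\item[\textup{(ii)}] $R_{aa}\le\frac\rho4+o(1)+\frac4\Delta|\bar N(a)\setminus B_0|$, $\ R_{aa}\le\frac4\Delta\bar d_a$, and $\one\T R\one\le\frac4\Delta\sum c_u^2$.
\item[\textup{(iii)}] $\one\T R\one=o(n^2)$ and $\one\T M\one=o(n^2)$.
\item[\textup{(iv)}] $\sum_{a\in A}\bar d_a\le(j+s)y+\rho\kappa(1-\kappa)j+o(n)(1+s)$.
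\item[\textup{(v)}] The second smallest eigenvalue of $\bar L_{V\setminus A}$ is at least $y+\Delta/2$.
\end{enumerate}
If $\kappa>0$, the same statements hold with $(G,x,B_0)$ and $(\bar G,y,A_0)$ interchanged.
\end{lemma}

\begin{proof}
We use the assumption $y\le x$ only through $j-y\ge cn$.
If $\kappa>0$, then also $j-x\ge cn$ and $x/j\to1-\kappa$, which gives the last assertion.

We have $A_0\subseteq A$ and $A\cap B_0=\varnothing$.
Each vertex of $A\setminus A_0$ has at least $cn$ neighbors in $B_0$ in $G$.
So $|A\setminus A_0|=O(n^{2/3})$, and the estimates~\eqref{eq:coarse} remain true with $A$ in place of $A_0$.
Let $C=V\setminus(A\cup B_0)$, and let $C'$ consist of those $u\in C$ with $|N(u)\cap B_0|\le(j-y)/2$.
In the same way, $|C\setminus C'|=O(n^{2/3})$.

Let $g$ be supported on $V\setminus A$, with sum zero on $B_0$.
Delete from $\bar G$ all edges inside $C'$.
On $V\setminus A$, the adjacency matrix of the resulting graph differs in $O(n^{5/3})$ entries from the matrix that is $0$ on $C\times C$ and $1$ elsewhere.
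The quadratic form of the latter matrix vanishes at $g$, and the difference has norm $O(n^{5/6})$.
The degrees of the resulting graph exceed $y$ by at least $k-O(n^{2/3})$ on $B_0$, by at least $cn$ on $C'$, and by at least $\Delta$ on $C\setminus C'$.
Therefore
\begin{equation}\label{eq:gap2}
\Eb(g)-y\|g\|^2\ge\sum_{u\notin A}\omega_ug_u^2,
\end{equation}
where $\omega_u=\omega=k-O(n^{5/6})$ on $B_0$, $\omega_u=cn$ on $C'$, and $\omega_u=\Delta/2$ on $C\setminus C'$.
This proves (v).
Note also that $\sum_{u\in C}\omega_u^{-1}=O(1)$.

The vectors of $\mathcal W$ with sum zero on $B_0$ form a $j$-dimensional space.
Write such a vector as $z+g$, with $z$ supported on $A$ and $g$ on $V\setminus A$.
By Eqs.~\eqref{eq:UW} and~\eqref{eq:gap2},
\begin{equation}\label{eq:split}
0\ge z\T(\bar L_A-yI)z-2z\T N_Ag+\sum_{u\notin A}\omega_ug_u^2+\frac yn\Bigl(\one\T z+\sum_{u\in C}g_u\Bigr)^2.
\end{equation}
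In particular, $z=0$ implies $g=0$, so $s\ge0$.

Let $N_C$ be the $A\times C$ block of $N_A$.
Let $Z$ be obtained from the $A\times B_0$ block by subtracting from each row its mean.
Since $g$ has sum zero on $B_0$, this block may be replaced by $Z$ in Eq.~\eqref{eq:split}.
Complete the square on $B_0$, and on $C$ using half of each $\omega_u$.
Combine the other half with the last term by the Cauchy--Schwarz inequality.
This gives (i), with
\[
R=\frac1\omega ZZ\T+\frac4\Delta N_CN_C\T,\qquad
\gamma=\frac y{n+2y\sum_{u\in C}\omega_u^{-1}}.
\]

Put $\delta_a=|\bar N(a)\cap B_0|$.
Then $(ZZ\T)_{aa}=\delta_a(1-\delta_a/j_0)\le\min\{\delta_a,j/4\}$.
Also $\|Z\T\one\|^2$ is the sum of the squared deviations of the numbers $c_u$, $u\in B_0$, from their mean.
These facts give (ii).

By~\eqref{eq:coarse}, the sums $\sum_{u\in B_0}|c_u-y|$, $\sum_{u\in C}c_u$ and $\sum_{a\in A}|\delta_a-y|$ are all $O(n^{5/3})$.
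Hence $\one\T R\one=O(n^{8/3}/\Delta)=o(n^2)$ and $\one\T(\bar L_A-yI)\one=\sum c_u-|A|y=O(n^{5/3})$, which is (iii).
The same estimates give $\operatorname{tr}R=\rho\kappa(1-\kappa)j+o(n)$.

Finally, $\bar G[A]$ has $O(n^{5/3})$ edges, so every eigenvalue of $M$ is at most $\Delta+O(n^{5/6})\le2\Delta$.
By (i), at most $s$ of them are positive.
Thus $\operatorname{tr}M\le2s\Delta$, and (iv) follows.
\end{proof}

\begin{lemma}\label{lem:design}
If $\kappa>0$, then $G\in\mathcal S(n,j+1,r)$ for some $r$.
\end{lemma}

\begin{proof}
Let $A$ be as in Lemma~\ref{lem:reduce}, let $B=\{u:d_u\le x+\Delta\}$, and write $|B|=j+s'$.
These sets are disjoint.
Since $\gamma\ge c$, Lemma~\ref{lem:reduce}(iii) gives $\one\T(M+\gamma J)\one>0$.
So $s\ge1$ by Lemma~\ref{lem:reduce}(i), and symmetrically $s'\ge1$.

Put $m_a=|\bar N(a)\setminus B|$ for $a\in A$ and $m_b=|N(b)\setminus A|$ for $b\in B$.
Let $\Xi$ be the sum of all these numbers.
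Then
\[
\sum_{a\in A}\bar d_a+\sum_{b\in B}d_b=(j+s)(j+s')+\Xi.
\]
Apply Lemma~\ref{lem:reduce}(iv) to both sums, divide by $j$, and use $\theta\le1-\frac\rho2+o(1)$.
We obtain
\[
s(1-\kappa)+s'\kappa+\frac\Xi j\le\theta+2\rho\kappa(1-\kappa)+o(s+s')\le1+o(s+s').
\]
Hence $s=s'=1$ and $\Xi=o(n)$.

Since $|B\setminus B_0|=O(n^{2/3})$, Lemma~\ref{lem:reduce}(ii) gives $R_{aa}\le\frac\rho4+o(1)(1+m_a)$.
We claim that $M_{aa}\le o(1)(1+m_a)$, uniformly for $a\in A$.
Suppose instead that $M_{aa}\ge c(1+m_a)$ for some $a$, along a subsequence.
Then $0<\bar d_a-y\le\Delta$.
As $R$ is positive semidefinite and $|\bar N(a)\cap A|\le\Xi$,
\[
|e_a\T M\one|\le\Delta+\Xi+\sqrt{R_{aa}\,\one\T R\one}=o(n)\sqrt{1+m_a}.
\]
For $z=\alpha e_a+\beta\one/|A|$ with $(\alpha,\beta)\ne(0,0)$, it follows that
\[
z\T(M+\gamma J)z\ge c(1+m_a)\alpha^2-o(1)\sqrt{1+m_a}\,|\alpha\beta|-o(1)\beta^2+\gamma(\alpha+\beta)^2>0.
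\]
So $M+\gamma J$ is positive definite on a plane.
This contradicts Lemma~\ref{lem:reduce}(i), since $|A|=j+1$, and proves the claim.

As $M_{aa}=\bar d_a-y-R_{aa}$, the claim and its analogue for $B$ give
\begin{align*}
|\bar N(a)\cap B|+\tfrac12m_a&\le y+\tfrac\rho4+o(1)\qquad(a\in A),\\
|N(b)\cap A|+\tfrac12m_b&\le x+\tfrac\rho4+o(1)\qquad(b\in B).
\end{align*}
The right sides add up to at most $j+1+o(1)$.
The left sides are multiples of $\frac12$, so their two maxima add up to at most $j+1$.
On the other hand, the averages of $|\bar N(a)\cap B|$ and $|N(b)\cap A|$ add up to exactly $j+1$.
Hence all $m_a$ and $m_b$ vanish, and $G[A,B]$ is regular.
Its degree is $x+O(1)$, which lies strictly between $0$ and $j+1$.
\end{proof}

\begin{lemma}\label{lem:spider}
If $\kappa=0$, then either $\bar G\in\mathcal S(n,j,r)$ for some $r$, or $S_k(G)>n-\sqrt{k^2-4(j-1)}$.
\end{lemma}

\begin{proof}
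Let $A$ be as in Lemma~\ref{lem:reduce}.

\emph{Step 1: the structure at $A$.}
By Lemma~\ref{lem:reduce}(iv), $\sum c_u\le jy+o(n)(1+s)$.
Eq.~\eqref{eq:trace} gives $j(j+s-x)\le(1+\frac3n)\sum c_u$.
Hence $s\le\theta+o(1+s)$, so $s=0$.

Thus $M+\gamma J$ is negative semidefinite on all of $\mathbb R^A$.
Its diagonal gives $\bar d_a-y\le R_{aa}\le4\bar d_a/\Delta$.
Since $y=o(\Delta)$, we get $r:=\max_{a\in A}\bar d_a\le y+o(1)$.
So Lemma~\ref{lem:rigid}(i) applies, with $t=j-x$, and
\[
\sum c_u^2\le\sum c_u\bigl(t+(c_u-t)_+\bigr)\le(r+1)jr+j^2.
\]
The inequality $\one\T(M+\gamma J)\one\le0$ and Lemma~\ref{lem:reduce}(ii) now give
\[
cyj\le\gamma j^2\le jy-\sum c_u+\frac4\Delta\sum c_u^2\le j+\frac{4j}\Delta\bigl(r(r+1)+j\bigr).
\]
Since $r(r+1)/\Delta=o(y)$, we obtain $y=O(n/\Delta)$, and so $r^2=o(n)$.

Let $B$ be given by Lemma~\ref{lem:rigid}(ii), and put $C=V\setminus(A\cup B)$.
If $G$ has no edge between $B$ and $C$, then $\bar G\in\mathcal S(n,j,r)$.
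From now on, assume that there is such an edge.

\emph{Step 2: a rank-one perturbation.}
Let $\mathcal X$ be the space of vectors in $\one^\perp$ that are constant on $A$.
Let $v=\sqrt{r/j}\,(\one_A-\one_B)\in\mathcal X$, where $\one_A$ and $\one_B$ are indicator vectors.
Let $D$ be the symmetric operator on $\mathcal X$ with quadratic form $\E_{\bar G-A}$, and put $T=D+vv\T$.

There is a nonzero $g\in\mathcal W\cap\mathcal X$.
By the regularity of $\bar G[A,B]$ and the Cauchy--Schwarz inequality, $\Eb(g)\ge g\T Tg$.
So the smallest eigenvalue $y'$ of $T$ satisfies $y'\le y$.

There is also a nonzero $f\in\mathcal U\cap\one^\perp$ that is constant on $B$.
Write $f=f'+f''$, where $f'\in\mathcal X$, and $f''$ is supported on $A$ with sum zero.
Then
\[
(n-x)\|f\|^2\le\Eb(f)=(f')\T Tf'+r\|f''\|^2.
\]
Since $r<n-x=k+t$, the largest eigenvalue of $T$ is $k+\tau$ for some $\tau\ge t>0$.
Therefore
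\begin{equation}\label{eq:spread}
n-S_k(G)\le k+\tau-y'.
\end{equation}

Let $\mathcal X'\subset\mathcal X$ consist of the vectors that vanish on $A$.
On $\mathcal X'$ we have $D=kI-L(G-A)$.
By Lemma~\ref{lem:reduce}(v), the eigenvalues of $D$ there lie between $y+\Delta/2-r\ge y+\Delta/3$ and $k$.
On the line in $\mathcal X$ orthogonal to $\mathcal X'$ we have $D=0$.
The components of $v$ on this line and in $\mathcal X'$ have squared norms
\[
\eta_1=\frac{rn}k,\qquad\eta_2=\frac{r(k-j)}k>0.
\]
In particular $y'>0$, and neither $y'$ nor $k+\tau$ is an eigenvalue of $D$.
Both therefore satisfy $v\T(\lambda I-D)^{-1}v=1$, that is,
\begin{equation}\label{eq:secular}
\frac{\eta_1}\lambda+\eta_2\sum_i\frac{\nu_i}{\lambda-k+\ell_i}=1.
\end{equation}
Here the $\ell_i\in[0,k]$ are the eigenvalues of $L(G-A)$ on $\mathcal X'$, and the weights $\nu_i\ge0$ have sum $1$.
Because $G$ has an edge between $B$ and $C$, we have $\E_{G-A}(\one_B)>0$.
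Hence
\[
\phi:=\sum_i\frac{\nu_i\ell_i}{\tau+\ell_i}>0.
\]

\emph{Step 3: comparison.}
With $\lambda_\pm$ as in Lemma~\ref{lem:spec}(i),
\[
\frac{\eta_1}\lambda+\frac{\eta_2}{\lambda-k}-1=\frac{(\lambda-\lambda_-)(\lambda_+-\lambda)}{\lambda(\lambda-k)}.
\]
At $\lambda=k+\tau$, Eq.~\eqref{eq:secular} shows that this expression equals $\eta_2\phi/\tau$.
So $\lambda_+-(k+\tau)\ge\eta_2\phi$.
At $\lambda=y'$, it shows that
\[
\frac{(\lambda_--y')(\lambda_+-y')}{y'}=\eta_2\sum_i\frac{\nu_i\ell_i}{k-\ell_i-y'}\le\frac{3(k+\tau)}\Delta\,\eta_2\phi.
\]
So $\lambda_--y'\le O(y/\Delta)\,\eta_2\phi=o(\eta_2\phi)$.
By Eq.~\eqref{eq:spread},
\[
n-S_k(G)<\lambda_+-\lambda_-=\sqrt{k^2-4r(j-r)}\le\sqrt{k^2-4(j-1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D_1=k^2-4(j-1)$ and $D_2=(k-1)^2+j+2$.
Then $D_1-D_2=7k-5n+1$, so the bound in the theorem is $n-\sqrt{\max\{D_1,D_2\}}$.
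By Lemma~\ref{lem:spec}, the stated graphs attain it.

Suppose that the theorem fails for arbitrarily large $n$.
Then there is a sequence of pairs $(G,k)$ satisfying its hypotheses, with $S_k(G)\le n-\sqrt{\max\{D_1,D_2\}}$, in which no $G$ is one of the stated extremal graphs.
Since
\begin{equation}\label{eq:expand}
n-\sqrt{D_1}=j+\frac{2j}k+o(1),\qquad n-\sqrt{D_2}=j+1-\frac j{2k}+o(1),
\end{equation}
the sequence is admissible.
Pass to a subsequence on which $j=o(n)$ or $j\ge cn$.
By Lemmas~\ref{lem:small}, \ref{lem:design} and~\ref{lem:spider}, some $G$ in the sequence lies in $\mathcal S(n,j,r)$ or in $\mathcal S(n,j+1,r)$ for some $r$.

In the first case, Lemma~\ref{lem:spec}(i) forces $D_1\ge D_2$ and $r\in\{1,j-1\}$.
So we are in case (i) of the theorem, and $G$ or $\bar G$ lies in $\mathcal A_{n,k}$.

In the second case, Lemma~\ref{lem:spec}(ii) forces $D_2\ge D_1$ and $G\in\mathcal B_{n,k}$.
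Then $j$ is even, so $D_1-D_2=2k-5j+1$ is odd, and we are in case (ii).

Both conclusions contradict the choice of the sequence.
\end{proof}

\section{Applications}

\subsection{The asymptotic value of the minimum}

To use Lemma~\ref{lem:ajm}, we need matrices with exactly constant row and column sums.

\begin{lemma}\label{lem:regular}
As $h\to\infty$, there are $h\times h$ zero-one matrices $F$, with all row and column sums equal to $\lceil h/2\rceil$, such that $\|Fz\|^2\ge(\frac14-o(1))h\|z\|^2$ for all $z\perp\one$.
\end{lemma}

\begin{proof}
Take a matrix of order $h+1$ from Lemma~\ref{lem:ajm}.
Both of its Gram matrices are within $o(h)$ of $(h+1)I$ in norm.
Change signs of rows and columns so that the first row and column are positive, and delete these to obtain $X$.
Then $\|X\one\|=o(h)$, $\|X\T\one\|=o(h)$ and $\|X\T X+J-hI\|=o(h)$.

Let $\epsilon\in\{0,1\}$ have the parity of $h$.
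We flip entries of $X$ to make all row and column sums equal to $\epsilon$, changing $X$ by a matrix of norm $o(\sqrt h)$.
If $X'$ is the result, then $F=\frac12(X'+J)$ has the required properties.

Row $i$ needs $s_i=\frac12|(X\one)_i-\epsilon|$ flips, and $\Sigma:=\sum s_i^2=o(h^2)$.
Define the load of a column as the sum of $s_i$ over the rows already flipped in that column.
At any time, at most $h/10$ columns have load above $10\Sigma/h$.
A row that needs flips has at least $h/2$ entries of the required sign.
So we can treat the rows in turn, avoiding these columns.
All final loads are at most $10\Sigma/h+\max s_i=o(h)$.
By the Cauchy--Schwarz inequality in each row, the squared norm of the change is at most four times the largest load, which is $o(h)$.

The vector of column sums still has norm $o(h)$.
So column $l$ now needs $t_l$ flips, where $\sum t_l^2=o(h^2)$.
Repeatedly choose a column whose sum is too large and one whose sum is too small.
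In some row where they read $(+1,-1)$, flip both entries.
This preserves the row sums.

At every stage, each column differs from the corresponding column of $X$ in $o(h)$ places.
The columns of $X$ have sums $o(h)$ and pairwise inner products $o(h)$.
Hence $(\frac14+o(1))h$ rows are always available.
Define the load of a row as the sum of $t_l$ over the columns flipped in it during this stage.
We can always choose a row of load at most $10\sum t_l^2/h$.
As before, all final loads are $o(h)$, and the change has norm $o(\sqrt h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The lower bound follows from Theorem~\ref{thm:main} and Eq.~\eqref{eq:expand}.
For $7k\ge5n-1$, it is attained by thin spiders.

Otherwise $h=j+1$ satisfies $2n/7<h\le n/2$.
Take $G\in\mathcal S(n,h,\lceil h/2\rceil)$ with $G[A,B]$ given by Lemma~\ref{lem:regular}.
Both $G$ and $\bar G$ are connected, and $4\sigma(G)^2\ge(1-o(1))j$.
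By Lemma~\ref{lem:spec}(ii), $S_k(G)\le j+1-\frac j{2k}+o(1)$.
\end{proof}

\subsection{Products of Laplacian eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Lemma~\ref{lem:spec}(i), the theorem holds for graphs in $\mathcal S(n,j,r)$.
If no constant $c$ works, then there is a sequence of counterexamples with $j=o(\sqrt n)$.
They satisfy
\[
\Bigl(n-\frac{x+y}2\Bigr)^2\ge(n-x)(n-y)=\mu_j(G)\mu_j(\bar G)\ge n^2-nj-O(j).
\]
Hence $\theta\le O(j^2/n)=o(1)$, and the sequence is admissible.
By Lemma~\ref{lem:small}, one of its members lies in some $\mathcal S(n,j,r)$, a contradiction.
\end{proof}

\subsection{Arbitrary graphs}

The graphs excluded from Theorem~\ref{thm:main} are easy to describe.
As a by-product, we obtain the inequality conjectured in~\cite{LG} for large $n$.

\begin{corollary}
For sufficiently large $n$, every graph $G$ of order $n$ satisfies $S_k(G)\ge n-k$ for $1\le k\le n-1$.
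Equality holds if and only if $G$ or $\bar G$ is $K_{n-k}\vee H$, where $H$ has order $k$ and at least $n-k+1$ components.
\end{corollary}

\begin{proof}
The case $k=n-1$ is~\cite[Theorem~1]{EK}.
For $k\le n/2$ we have $S_k(G)=n+\mu_k(G)-\mu_{n-k}(G)\ge n$, and no such $H$ exists.

Let $n/2<k\le n-2$.
Both bounds of Theorem~\ref{thm:main} exceed $j$.
So we may assume that $\bar G$ has at least $j$ isolated vertices, that is, $G=K_j\vee H$.
Then $\mu_k(\bar G)=0$ and $\mu_k(G)=j+\mu_{k-j}(H)$.
The last term vanishes exactly when $H$ has at least $j+1$ components.
\end{proof}

\section{Two remaining problems}

The computations in~\cite{CGW} suggest that no large-order assumption is needed in the range of Problem~\ref{prob}.

\begin{problem}
Does Theorem~\ref{thm:main}(i) hold for connected graphs with connected complement whenever $n\ge7$ and $5n/7\le k\le n-2$?
\end{problem}

When $n$ is odd and $k=(n+1)/2$, the graphs of $\mathcal B_{n,k}$ would need $n+1$ vertices.
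So the inequality in Theorem~\ref{thm:main}(ii) is strict, and Theorem~\ref{thm:profile} does not cover this index.

\begin{problem}
For odd $n$, determine the minimum of $S_{(n+1)/2}(G)$ over connected graphs of order $n$ with connected complement.
\end{problem}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AJM}
B. Alexeev, J. Jasper, and D. G. Mixon, Asymptotically optimal approximate Hadamard matrices, arXiv:2511.14653.

\bibitem{Anon}
Anonymous, Nordhaus--Gaddum products of Laplacian eigenvalues: a counterexample and the sharp limiting profile, Zenodo preprint (2026), doi:10.5281/zenodo.23942304 (as reported in~\cite[Section~5]{CGW}).

\bibitem{BEHK}
W. Barrett, E. Evans, H. T. Hall, and M. Kempton, New conjectures on algebraic connectivity and the Laplacian spread of graphs, \emph{Linear Algebra and its Applications}, \textbf{648} (2022), 104--132.

\bibitem{CGLW}
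Q. Chen, J.-M. Guo, W.-J. Li, and Z. Wang, A conjecture on the Nordhaus-Gaddum product type inequality for Laplacian eigenvalues of a graph, \emph{The Electronic Journal of Combinatorics}, \textbf{32}(4) (2025), \#P4.37.

\bibitem{CGW}
Q. Chen, J.-M. Guo, and Z. Wang, Nordhaus-Gaddum type inequalities for Laplacian eigenvalues of connected graphs and its complement, arXiv:2611.40927.

\bibitem{DJ}
R. R. Del-Vecchio and \'A. A. Jones, Laplacian integrality in $P_4$-sparse and $P_4$-extendible graphs, \emph{Applied Mathematics and Computation}, \textbf{330} (2018), 307--315.

\bibitem{EK}
M. Einollahzadeh and M. M. Karkhaneei, On the lower bound of the sum of the algebraic connectivity of a graph and its complement, \emph{Journal of Combinatorial Theory, Series B}, \textbf{151} (2021), 235--249.

\bibitem{Grijo}
R. Grij\'o, L. S. de Lima, C. S. Oliveira, G. Porto, and V. Trevisan, Nordhaus--Gaddum type inequalities for the two largest Laplacian eigenvalues, \emph{Discrete Applied Mathematics}, \textbf{267} (2019), 176--183.

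\bibitem{KT}
P. K. Kothari and S. Tudose, On Brouwer's Laplacian conjecture, arXiv:2606.12197.

\bibitem{LG}
W.-J. Li and J.-M. Guo, Nordhaus-Gaddum type inequalities for the $k$th largest Laplacian eigenvalues, \emph{The Electronic Journal of Combinatorics}, \textbf{31}(1) (2024), \#P1.31.

\bibitem{MTR}
A. Mohammadian and B. Tayfeh-Rezaie, Graphs with four distinct Laplacian eigenvalues, \emph{Journal of Algebraic Combinatorics}, \textbf{34}(4) (2011), 671--682.

\end{thebibliography}
\end{document}
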